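\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}

\title{Sharp bounds on the photon sphere radius from energy conditions alone in $\boldsymbol{n}$-dimensional Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The photon sphere of a static, spherically symmetric black hole in $n\ge4$ dimensions is known to obey $r_\gamma\ge(\frac{n-1}{2})^{1/(n-3)}r_H$, where $r_H$ is the horizon radius, provided the radial profile of the matter satisfies an additional monotonicity assumption. We prove this bound for every photon sphere from the strong energy condition alone, and we determine the case of equality. For $n=4$ this establishes the conjectured inequality $r_\gamma\ge\frac32r_H$ for all such matter, and it raises the known constant for traceless matter from $6/5$ to the optimal $3/2$. The hypothesis is sharp: if it is relaxed by an arbitrarily small fraction of the energy density, then $r_\gamma/r_H$ can be arbitrarily close to $1$ in every dimension, even under the dominant energy condition with non-positive trace. We also show that the null energy condition alone gives $r_\gamma\le[(n-1)M]^{1/(n-3)}$ for every photon sphere, where $M$ is the mass parameter, together with the sharp upper and lower bounds on the shadow radius. Finally, we extend the lower bound to static black holes without spherical symmetry. For a photon surface of constant lapse and mean curvature in four dimensions, the result is the area inequality $A_\gamma\ge\frac94A_H$ conjectured by Yang and L\"u.
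\end{abstract}

\maketitle

\section{Introduction}

The images obtained by the Event Horizon Telescope~\cite{EHT1,EHT2} probe the region in which light can orbit a black hole. In a static, spherically symmetric spacetime these orbits fill the photon sphere~\cite{Claudel}, which sets the size of the shadow and controls the eikonal quasinormal frequencies~\cite{Cardoso}. It is therefore of interest to know how far matter can displace the photon sphere from its vacuum position.

In four dimensions the vacuum position is $r_\gamma=3M=\frac32r_H$. Hod~\cite{Hod2013} proved $r_\gamma\le3M$ for the innermost photon sphere, assuming the dominant energy condition (DEC) and a non-positive trace $T$ of the energy-momentum tensor. Building on this result and on Ref.~\cite{CGP}, L\"u and Lyu~\cite{LuLyu} conjectured the chain $\frac32r_H\le r_\gamma\le r_{\rm sh}/\sqrt3\le3M$, where $r_{\rm sh}$ is the shadow radius. Yang and L\"u~\cite{YangLu} proved its last two links for the outermost photon sphere by combining the weak and strong energy conditions (WEC and SEC). They also obtained $r_\gamma\le3M$ from the null energy condition (NEC), and they conjectured an area version of the chain for static black holes without symmetry. The inequality $r_{\rm sh}\ge\frac{3\sqrt3}{2}r_H$ follows from the WEC~\cite{Hod2026}, and further four-dimensional constraints from energy conditions are given in Refs.~\cite{Vertogradov,Walia}.

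The first link, $r_\gamma\ge\frac32r_H$, has been harder to establish, and it can fail under the WEC~\cite{YangLu}. The existing proofs for matter that may be under radial tension restrict its radial profile. Either $|r^3p_r|$ is required to decrease~\cite{Hod2020}, or there must be an auxiliary function $\Xi$ with~\cite{YangLu}
\begin{align}
\label{Xi}
-\rho\le\Xi\le p_r\;,\qquad (r^2\Xi)'\ge0\;,
\end{align}
where $\rho$ is the energy density and $p_r$ the radial pressure. Without such a restriction, Hod~\cite{Hod2023} obtained $r_\gamma\ge\frac65r_H$ for traceless matter obeying the DEC.

Higher-dimensional bounds were studied in Refs.~\cite{Gallo,MaLu}. Song, Fu and Cen~\cite{SFC} showed that the innermost photon sphere lies between $(\frac{n-1}{2})^{1/(n-3)}r_H$ and $[(n-1)M]^{1/(n-3)}$. They assumed the DEC and $T\le0$ and, for the lower bound, that $|r^{n-1}p_r|$ decreases. The strongest $n$-dimensional results known to us are those of Fu and Song~\cite{FuSong}. They derive the lower bound from Eq.~(\ref{Xi}), the lower bound on the shadow from $\rho\ge0$ and $\rho+p_r\ge0$, and the upper bounds from the WEC together with the SEC. They leave open whether the lower bound on $r_\gamma$ can fail under the WEC when $n>4$.

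In this work we determine which of the standard energy conditions enforces each bound. For all $n\ge4$, the NEC alone implies that every photon sphere and the shadow satisfy
\begin{align}
\label{mainNEC}
(1+\kappa r_H)^{\frac{1}{n-3}}r_H&\le r_\gamma\le[(n-1)M]^{\frac{1}{n-3}}\;,\\
\label{mainshadow}
\bigg(\frac{n-1}{2}\bigg)^{\frac{1}{n-3}}r_H&\le\sqrt{\frac{n-3}{n-1}}\;r_{\rm sh}\le[(n-1)M]^{\frac{1}{n-3}}\;,
\end{align}
where $\kappa$ is the surface gravity. Our main result is that the SEC alone implies
\begin{align}
\label{mainSEC}
r_\gamma\ge\bigg(\frac{n-1}{2}\bigg)^{\frac{1}{n-3}}r_H
\end{align}
for every photon sphere. No assumption is made on the radial profile, on the trace, or on the sign of $\rho$. We show by example that an arbitrarily small relaxation of the SEC leaves only the trivial bound $r_\gamma>r_H$, which also answers the question of Ref.~\cite{FuSong}. We then remove spherical symmetry and prove that the areas of a photon surface and of the horizon it encloses satisfy
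\begin{align}
\label{mainarea}
A_\gamma\ge\bigg(1+\frac{n-3}{2}\,\beta\bigg)^{\frac{n-2}{n-3}}A_H\;.
\end{align}
The number $\beta\in(0,1]$, defined in Eq.~(\ref{beta}), equals $1$ when the surface has constant lapse and mean curvature. In that case Eq.~(\ref{mainarea}) is Eq.~(\ref{mainSEC}) for the area radii.

Section~\ref{system} sets up the field equations and derives two identities. Section~\ref{upper} treats the upper bounds, and Sec.~\ref{lower} treats the lower bounds and their optimality. Equation~(\ref{mainarea}) is proved in Sec.~\ref{general}, with the help of an elementary inequality established in App.~\ref{app}. Section~\ref{conclusion} discusses the scope of the results. We set $G=c=1$.

\section{Description of the system}\label{system}

We follow the conventions of Ref.~\cite{SFC}. The metric is
\begin{align}
\label{metric}
ds^2=-e^{-2\delta(r)}\mu(r)dt^2+\mu(r)^{-1}dr^2+r^2d\Omega_{n-2}^2\;,
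\end{align}
and the energy-momentum tensor is $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,\dots,p_t)$. We abbreviate
\begin{align}
k=n-3\;,\qquad a=\frac{8\pi}{n-2}\;,\qquad \sigma=e^{-\delta}\;,\qquad h=\sigma^2\mu\;,\qquad y=r^k\;,
\end{align}
and define the mass function $m(r)$ by $\mu=1-2m/r^k$.

The functions $\mu$ and $\delta$ are assumed to be of class $C^2$ on $[r_H,\infty)$, with $\mu(r_H)=0$ and $\mu>0$ for $r>r_H$. The surface gravity is $\kappa=\frac12\sigma(r_H)\mu'(r_H)\ge0$, and extremal horizons are allowed. Asymptotic flatness means
\begin{align}
\label{AF}
\delta\to0\;,\qquad m\to M\;,\qquad r^{n-1}p_r\to0\qquad(r\to\infty)\;,
\end{align}
with $M$ finite. The ADM mass is $(n-2)\Omega_{n-2}M/8\pi$, where $\Omega_{n-2}$ is the area of the unit sphere. The conditions~(\ref{AF}) follow from the assumptions of Ref.~\cite{SFC}.

The Einstein equations $G^\mu{}_\nu=8\pi T^\mu{}_\nu$ and the conservation law read
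\begin{align}
\label{mueq}
\mu'&=\frac{k(1-\mu)}{r}-2ar\rho\;,\\
\label{sigmaeq}
\sigma'&=\frac{ar\sigma(\rho+p_r)}{\mu}\;,\\
\label{preq}
p_r'&=-\frac{h'}{2h}(\rho+p_r)+\frac{k+1}{r}(p_t-p_r)\;,
\end{align}
where a prime is a derivative with respect to $r$. The first two equations give
\begin{align}
\label{K}
K\equiv\frac{r^{k+1}h'}{\sigma}=\sigma\big[kr^k(1-\mu)+2ar^{k+2}p_r\big]\;,\qquad K(r_H)=2\kappa r_H^{k+1}\;.
\end{align}
Up to normalization, $K$ is the Komar mass inside radius $r$. When the second expression for $K$ is differentiated, the term containing $\sigma'$ equals $arK(\rho+p_r)/\mu$ and cancels the contribution of the first term of Eq.~(\ref{preq}). Since $[r^k(1-\mu)]'=2ar^{k+1}\rho$, what remains is
\begin{align}
\label{Kprime}
K'=2a\sigma r^{k+1}S\;,\qquad S\equiv(n-3)\rho+p_r+(n-2)p_t=(n-2)\rho+T\;.
\end{align}
Next define
\begin{align}
\label{P}
P\equiv r^k\sigma\mu-\tfrac12K=\sigma\big[r^k-(n-1)m-ar^{n-1}p_r\big]\;.
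\end{align}
Equations~(\ref{mueq}) and (\ref{sigmaeq}) give $(r^k\sigma\mu)'=\sigma r^{k-1}[k-ar^2(\rho-p_r)]$. Subtracting $K'/2$ and changing variable to $y$, we find
\begin{align}
\label{Pprime}
\frac{dP}{dy}=\sigma\bigg[1-\frac{8\pi r^2}{k}(\rho+p_t)\bigg]\;.
\end{align}
The identities~(\ref{Kprime}) and (\ref{Pprime}) underlie all of the spherically symmetric bounds.

\section{Upper bound on the photon sphere radius}\label{upper}

A null geodesic of unit energy and impact parameter $b$ obeys
\begin{align}
\dot r^2=\sigma^{-2}(1-b^2U)\;,\qquad U=\frac{h}{r^2}\;.
\end{align}
Photon spheres are the critical points of $U$ in $r>r_H$. By Eqs.~(\ref{K}) and (\ref{P}),
\begin{align}
\label{Uprime}
\frac{dU}{dy}=-\frac2k\,\sigma P\,y^{-2-2/k}\;,
\end{align}
so a photon sphere is characterized by either of the equivalent conditions
\begin{align}
\label{PS}
P(r_\gamma)=0\;,\qquad r_\gamma h'(r_\gamma)=2h(r_\gamma)\;.
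\end{align}
At least one exists, because $U$ is positive in the exterior and vanishes at the horizon and at infinity. The impact parameter of a photon sphere is $b_\gamma=U(r_\gamma)^{-1/2}$. The shadow radius $r_{\rm sh}=(\max U)^{-1/2}$ is the smallest of the $b_\gamma$. We write $y_H=r_H^k$ and $y_\gamma=r_\gamma^k$, and regard all quantities as functions of $r$ or of $y$ as convenient.

In this section the only assumption on the matter is the following.
\begin{itemize}
\item[(1)] Null energy condition: for $r>r_H$,
\begin{align}
\label{NEC}
\rho+p_r\ge0\;,\qquad\rho+p_t\ge0\;.
\end{align}
\end{itemize}
By Eqs.~(\ref{AF}), (\ref{sigmaeq}) and (\ref{Pprime}), it implies
\begin{align}
\label{basic}
\frac{d\sigma}{dy}\ge0\;,\qquad\frac{dP}{dy}\le\sigma\le1\;.
\end{align}

Let $y_0=(n-1)M$ and $D=\sigma y-P$. For $n=4$, $D/(3\sigma)$ is the mass function introduced by Yang and L\"u~\cite{YangLu}. Equations~(\ref{AF}) and (\ref{P}) show that $D\to y_0$ at infinity, and Eq.~(\ref{basic}) gives $dD/dy\ge y\,d\sigma/dy\ge0$. Hence
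\begin{align}
\label{Dint}
\int_y^\infty\xi\,d\sigma(\xi)\le y_0-D(y)<\infty\;.
\end{align}
We may therefore introduce a new radial variable,
\begin{align}
\label{B}
B(y)\equiv y\sigma(y)+\int_y^\infty\xi\,d\sigma(\xi)=y+\int_y^\infty(\xi-y)\,d\sigma(\xi)\;.
\end{align}
It satisfies
\begin{align}
\label{Bprop}
\frac{dB}{dy}=\sigma\;,\qquad B\ge y\;,\qquad P\ge B-y_0\;,
\end{align}
where the last inequality is Eq.~(\ref{Dint}). At a photon sphere $P=0$, so $y_\gamma\le B(y_\gamma)\le y_0$. Thus $M>0$, and every photon sphere satisfies
\begin{align}
\label{upperbound}
r_\gamma\le[(n-1)M]^{\frac{1}{n-3}}\;.
\end{align}
If equality holds, then $B(y_\gamma)=y_\gamma$, which forces $\sigma=1$ for $y\ge y_\gamma$. Then $D(y_\gamma)=y_0$, so the monotone function $D$ is constant there and $P=y-y_0$. Integrating Eq.~(\ref{Uprime}) from infinity gives $\mu=1-2M/r^k$. Equality therefore holds only if the spacetime is Schwarzschild--Tangherlini outside the photon sphere.

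We now turn to the impact parameter, using the integral
\begin{align}
\label{integral}
\frac2k\int_z^\infty(\xi-z)\,\xi^{-2-2/k}d\xi=\frac{k}{k+2}\,z^{-2/k}\qquad(z>0)\;.
\end{align}
For any photon sphere and $y\ge y_\gamma$, Eq.~(\ref{basic}) gives $P\le y-y_\gamma$. The right-hand side is non-negative and $0<\sigma\le1$, so also $\sigma P\le y-y_\gamma$. Integrating Eq.~(\ref{Uprime}) from $y_\gamma$ to infinity yields
\begin{align}
\label{middle}
U(y_\gamma)\le\frac{k}{k+2}\,y_\gamma^{-2/k}\;.
\end{align}
For an estimate in the other direction, let $y_{\rm out}$ be the position of the outermost photon sphere. The function $B$ increases to infinity and $B(y_{\rm out})\le y_0$, so there is a point $y_1\ge y_{\rm out}$ with $B(y_1)=y_0$. For $y\ge y_1$ we have $P\ge B-y_0\ge0$ and $y\le B$. Since $\sigma\,dy=dB$,
\begin{align}
\label{Uy1}
U(y_1)=\frac2k\int_{y_1}^\infty P\,y^{-2-2/k}\sigma\,dy\ge\frac2k\int_{y_0}^\infty(B-y_0)B^{-2-2/k}dB=\frac{k}{k+2}\,y_0^{-2/k}\;.
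\end{align}
Beyond $y_{\rm out}$ the function $U$ decreases, so $U(y_{\rm out})\ge U(y_1)$. Together, Eqs.~(\ref{middle}) and (\ref{Uy1}) give
\begin{align}
\label{chain}
r_{\gamma,\rm out}\le\sqrt{\frac{n-3}{n-1}}\;b_{\gamma,\rm out}\le[(n-1)M]^{\frac{1}{n-3}}\;.
\end{align}
Because $r_{\rm sh}\le b_{\gamma,\rm out}$, this also proves the upper bound in Eq.~(\ref{mainshadow}).

For $n=4$, Eq.~(\ref{upperbound}) is the NEC bound of Ref.~\cite{YangLu}. For $n>4$ it removes the additional energy conditions of Refs.~\cite{SFC,FuSong}. The four-dimensional form of Eq.~(\ref{chain}), $r_{\gamma,\rm out}\le b_{\gamma,\rm out}/\sqrt3\le3M$, was derived in Ref.~\cite{YangLu} from the WEC and the SEC. Its validity under the NEC explains why it was also observed for scalar hair with negative energy density~\cite{LuLyu}.

\section{Lower bound on the photon sphere radius}\label{lower}

\subsection{The bound under the strong energy condition}

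We now use a stronger condition than Eq.~(\ref{NEC}).
\begin{itemize}
\item[(2)] Strong energy condition: $R_{\mu\nu}X^\mu X^\nu\ge0$ for all causal vectors $X$. For the metric~(\ref{metric}) this is the NEC together with $S\ge0$. Given a photon sphere of radius $r_\gamma$, we need only
\begin{align}
\label{SEC}
\rho+p_r\ge0\quad\text{and}\quad S\ge0\qquad\text{for}\quad r_H\le r\le r_\gamma\;.
\end{align}
\end{itemize}
Asymptotic flatness is not needed for the argument.

By Eqs.~(\ref{K}) and (\ref{Kprime}), $K$ is non-negative at the horizon and non-decreasing on $[r_H,r_\gamma]$. This property of the Komar mass is well known; see, e.g., Ref.~\cite{CGP}. By Eq.~(\ref{sigmaeq}), the positive function $\sigma$ is also non-decreasing. Taking the product, we see that
\begin{align}
\label{convex}
r^{k+1}h'=\sigma K\quad\text{is non-decreasing on }[r_H,r_\gamma]\;.
\end{align}
In other words, $-g_{tt}$ is a convex function of $r^{-(n-3)}$, whereas in vacuum it is a linear one.\footnote{For $n=4$, Eq.~(\ref{convex}) is equivalent to the monotonicity of the function $\mathcal W=(rh)'$ of Ref.~\cite{YangLu}. There it was established on intervals where $p_r\ge0$, under the WEC and the SEC, and was used for the upper bounds.} Using $h(r_H)=0$ and then Eq.~(\ref{PS}), we obtain
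\begin{align}
\label{key}
h(r_\gamma)=\int_{r_H}^{r_\gamma}h'\,dr\le r_\gamma^{k+1}h'(r_\gamma)\int_{r_H}^{r_\gamma}\frac{dr}{r^{k+1}}
=\frac{2h(r_\gamma)}{k}\bigg[\Big(\frac{r_\gamma}{r_H}\Big)^k-1\bigg]\;.
\end{align}
Since $h(r_\gamma)>0$, it follows that $(r_\gamma/r_H)^k\ge1+k/2$, that is,
\begin{align}
\label{lowerbound}
r_\gamma\ge\bigg(\frac{n-1}{2}\bigg)^{\frac{1}{n-3}}r_H\;.
\end{align}
For $n=4$ this is $r_\gamma\ge\frac32r_H$.

Equality in Eq.~(\ref{key}) requires $\sigma K$ to be a positive constant. Both factors are non-decreasing, so each is then constant. Hence Eq.~(\ref{lowerbound}) is saturated if and only if
\begin{align}
\label{rigid}
\delta=\text{const}\;,\qquad\mu=C\big[1-(r_H/r)^{n-3}\big]\qquad\text{on }[r_H,r_\gamma]
\end{align}
for some constant $C>0$. The case $C=1$ is vacuum. The case $C<1$ is a black hole with a solid-angle deficit and $\rho=-p_r=k(1-C)/(2ar^2)$. The case $C>1$ is excluded if $\rho+p_t\ge0$ is imposed as well.

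The SEC holds in every dimension for Maxwell and Yang--Mills fields, for minimally coupled scalars with non-positive potential, for collisionless matter, and for sums of these. Since $S=(n-2)\rho+T$, it also holds for all traceless matter obeying the WEC. Thus the constant $6/5$ of Ref.~\cite{Hod2023} can be replaced by $3/2$ under the hypotheses of that paper, and in particular for colored black holes.

\subsection{Relation to the earlier hypotheses}

Equation~(\ref{preq}) can be rewritten as
\begin{align}
\label{Sid}
S=\frac{(r^2p_r)'}{r}+\bigg(k+\frac{rh'}{2h}\bigg)(\rho+p_r)\;.
\end{align}
Suppose, as in Refs.~\cite{Hod2020,SFC}, that the WEC holds and $|r^{n-1}p_r|$ is non-increasing. Regularity of Eq.~(\ref{sigmaeq}) gives $p_r(r_H)=-\rho(r_H)\le0$, and the monotonicity prevents $p_r$ from changing sign. Hence $r^2p_r=-r^{-k}|r^{n-1}p_r|$ is non-decreasing. Inside the innermost photon sphere $U'>0$, so $h'>0$, and Eq.~(\ref{Sid}) gives $S\ge0$ there. The lower bounds of Refs.~\cite{Hod2020,SFC} are therefore special cases of ours.

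To compare with Eq.~(\ref{Xi}), note that $P(r_\gamma)=0$ means $(k+2)\mu(r_\gamma)=k+2ar_\gamma^2p_r(r_\gamma)$, while Eq.~(\ref{mueq}) integrates to $ky_\gamma\mu(r_\gamma)=\int_{y_H}^{y_\gamma}(k-2ar^2\rho)\,dy$. Combining these relations gives
\begin{align}
\label{criterion}
\mu(r_\gamma)\bigg(y_\gamma-\frac{n-1}{2}\,y_H\bigg)=a\int_{y_H}^{y_\gamma}\big[r^2\rho(r)+r_\gamma^2p_r(r_\gamma)\big]dy\;.
\end{align}
The bound~(\ref{lowerbound}) thus holds exactly when this integral is non-negative. The condition~(\ref{Xi}) of Refs.~\cite{YangLu,FuSong} makes the integrand non-negative at each point. It does not imply $S\ge0$, so it remains a separate sufficient condition. However, it has to be checked on each solution, and it fails, for example, whenever a vacuum layer lies inside a photon sphere on which $p_r<0$. Our result shows that under the SEC the integral is non-negative even when the integrand changes sign.

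\subsection{Optimality of the strong energy condition}

Let $n\ge4$ and $0<\epsilon<1$. We construct a smooth, non-extremal, asymptotically flat black hole with exactly one photon sphere, such that
\begin{align}
\label{exprop}
\rho\ge|p_r|,|p_t|\;,\qquad T\le0\;,\qquad S\ge-\epsilon\rho
\end{align}
throughout the exterior, and yet $r_\gamma<(1+\epsilon)r_H$.

Set $r_H=1$. Choose a smooth function $\chi$ on $[1,\infty)$ that is concave in $\ln r$, with $\chi(1)=0$ and $\chi=1$ for $r\ge1+\epsilon$. Such a function is non-decreasing and has $\chi'(1)>0$. For a large constant $\ell$, take
\begin{align}
\label{example}
\delta=0\;,\qquad\mu(r)=\chi(r)\big[1-(1+r/\ell)^{-k}\big]\;,
\end{align}
and define the matter by the Einstein equations. The photon sphere condition is $r\mu'/\mu=2$, and
\begin{align}
\frac{r\mu'}{\mu}=\frac{r\chi'}{\chi}+\frac{k}{\sum_{j=1}^k(1+r/\ell)^j}\;.
\end{align}
The first term is non-increasing, diverges as $r\to1$, and vanishes for $r\ge1+\epsilon$. The second is strictly decreasing and less than $1$. Hence there is exactly one photon sphere, and it lies in $(1,1+\epsilon)$.

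It remains to check Eq.~(\ref{exprop}). Since $\delta=0$, we have $p_r=-\rho$ and $2ar^2\rho=k(1-\mu)-r\mu'$. With $\omega=-r\rho'/\rho$, Eq.~(\ref{preq}) gives
\begin{align}
p_t=\Big(\frac{\omega}{n-2}-1\Big)\rho\;,\qquad T=(\omega-n)\rho\;,\qquad S=(\omega-2)\rho\;.
\end{align}
Because $n\le2(n-2)$, it suffices to show that $\rho>0$ and $2-\epsilon\le\omega\le n$. There are two regions to consider.
\begin{itemize}
\item[(i)] For $r\ge1+\epsilon$ we have $2ar^2\rho=k(1+r/\ell)^{-k-1}>0$, and therefore $\omega=2+(n-2)r/(r+\ell)\in(2,n)$. Moreover $p_r=O(r^{-n})$ and $m\to\ell^k/2$, so Eq.~(\ref{AF}) holds.
\item[(ii)] On $[1,1+\epsilon]$ we have $\mu\to0$ in $C^2$ as $\ell\to\infty$ with $\chi$ fixed. Hence $2ar^2\rho\to k$ in $C^1$ and $\omega\to2$ uniformly. The required inequalities hold for all sufficiently large $\ell$.
\end{itemize}
This completes the construction. It shows that the DEC and $T\le0$ imply no bound $r_\gamma\ge c\,r_H$ with $c>1$ in any dimension, even when they are supplemented by $S\ge-\epsilon\rho$. For comparison, the four-dimensional WEC example of Refs.~\cite{YangLu,FuSong} has $r_\gamma\approx1.417\,r_H$ and violates the DEC at large radii.

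\subsection{Lower bounds under the null energy condition}

Two sharp lower bounds survive when only Eqs.~(\ref{AF}) and (\ref{NEC}) are assumed. For any photon sphere, Eq.~(\ref{basic}) gives
\begin{align}
\label{inner}
-P(y)\le y_\gamma-y\qquad(y_H\le y\le y_\gamma)\;.
\end{align}
At the horizon $P=-\kappa r_H^{k+1}$ by Eqs.~(\ref{K}) and (\ref{P}). Hence
\begin{align}
\label{kappabound}
r_\gamma\ge(1+\kappa r_H)^{\frac{1}{n-3}}r_H\;.
\end{align}
This is saturated in vacuum, where $\kappa r_H=(n-3)/2$. A photon sphere can therefore lie close to the horizon only if $\kappa r_H$ is small, as it is for the metric~(\ref{example}).

For the shadow, set $y_*=\frac{k+2}{2}y_H$ and distinguish two cases.
\begin{itemize}
\item[(i)] If $y_\gamma\ge y_*$, Eq.~(\ref{middle}) gives $U(y_\gamma)\le\frac{k}{k+2}y_*^{-2/k}$.
\item[(ii)] If $y_\gamma<y_*$, Eq.~(\ref{inner}) and $0<\sigma\le1$ give $-\sigma P\le y_*-y$ on $[y_H,y_\gamma]$. Integrating Eq.~(\ref{Uprime}) from the horizon, we find
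\begin{align}
U(y_\gamma)\le\frac2k\int_{y_H}^{y_*}(y_*-y)\,y^{-2-2/k}dy=\Big[y^{-2/k}\Big(1-\frac{y_H}{y}\Big)\Big]_{y_H}^{y_*}=\frac{k}{k+2}\,y_*^{-2/k}\;.
\end{align}
\end{itemize}
Applying this estimate at the maximum of $U$ gives
\begin{align}
\label{shadowlower}
r_{\rm sh}\ge\sqrt{\frac{n-1}{n-3}}\bigg(\frac{n-1}{2}\bigg)^{\frac{1}{n-3}}r_H\;.
\end{align}
This is the inequality of Refs.~\cite{Hod2026,FuSong}, with their assumption $\rho\ge0$ replaced by $\rho+p_t\ge0$. The proof of Eqs.~(\ref{mainNEC}) and (\ref{mainshadow}) is now complete.

\section{Lower bound without spherical symmetry}\label{general}

Consider a static metric $-N^2dt^2+g$. Let $(\Omega,g)$ be a smooth, compact, connected $(n-1)$-dimensional region of a static slice, whose boundary is the disjoint union of a horizon $\mathcal H$ and an outer surface $\Sigma$. The lapse $N$ is smooth on $\Omega$, vanishes on $\mathcal H$, and is positive elsewhere. This is the situation for non-extremal black holes. Both $\mathcal H$ and $\Sigma$ may be disconnected and of any topology. Their total areas are denoted by $A_H$ and $A_\gamma$.

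Let $\nu$ be the outward unit normal of $\Sigma$, and put $\lambda=\partial_\nu\ln N$. The cylinder $\mathbb R\times\Sigma$ is a photon surface if null geodesics initially tangent to it remain in it. This holds exactly when the second fundamental form of $\Sigma$ is $\lambda$ times its induced metric~\cite{Claudel,YangLu}. We assume the SEC on $\Omega$ and use only the trace of the photon surface condition.
\begin{itemize}
\item[(3)] The mean curvature of $\Sigma$ satisfies
\begin{align}
\label{trace}
H=(n-2)\lambda>0\;.
\end{align}
\end{itemize}
Writing $\langle\cdot\rangle$ for the area average over $\Sigma$, define
\begin{align}
\label{beta}
w=N^2\partial_\nu N=\lambda N^3\;,\qquad\beta=\frac{\min_\Sigma w}{\langle w\rangle}\in(0,1]\;.
\end{align}
We prove Eq.~(\ref{mainarea}) in four steps. The first two replace the monotonicity of $K$ and of $\sigma$, respectively. The comparison along optical geodesics in the second step is a known technique for static metrics obeying the NEC~\cite{Brendle,BF}.

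\emph{Step 1: the lapse.} The SEC gives $\Delta_gN=NR_{\hat t\hat t}\ge0$, so $\mathrm{div}(N^2\nabla N)\ge2N|\nabla N|^2$. The horizon contributes no boundary term, and hence
\begin{align}
\label{energy}
2\int_\Omega N|\nabla N|^2dV\le\int_\Sigma w\,dA\;.
\end{align}

\emph{Step 2: focusing.} Let $\tau$ be the distance from $\Sigma$ in the optical metric $N^{-2}g$. The lapse is bounded by a constant times the $g$-distance to $\mathcal H$. Therefore $\tau\to\infty$ at the horizon, and $\Omega\setminus\mathcal H$ is optically complete. Each of its points is joined to $\Sigma$ by a minimizing optical geodesic $\gamma_q(\tau)$ that leaves some $q\in\Sigma$ orthogonally.

For $L>0$, let $\Sigma_L$ be the closed set of those $q$ for which $\gamma_q$ minimizes the distance to $\Sigma$ up to $\tau=L$. By the standard properties of the cut locus, the map $(q,\tau)\mapsto\gamma_q(\tau)$ is injective and has no focal points on $\Sigma_L\times[0,L)$. It maps $\Sigma_L\times\{L\}$ onto the level set $\{\tau=L\}$.

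The curves $\gamma_q$ are the projections of the ingoing null geodesics normal to $\Sigma$. Their affine parameter $\eta$ satisfies $d\eta=N^2d\tau=N\,ds$, where $s$ is the $g$-arclength. Write the physical area element of this congruence as $u^{k+1}dA$, with $u=1$ on $\Sigma$, so that $dV=u^{k+1}ds\,dA$. The Raychaudhuri equation and the NEC give $d^2u/d\eta^2\le0$. By Eq.~(\ref{trace}), the initial slope is $du/d\eta=-\lambda(q)/N(q)$. Thus $-du/d\eta\ge\lambda(q)/N(q)$ along the whole segment $0\le\tau\le L$. If $u_L(q)\in[0,1)$ denotes the final value of $u$, it follows that
\begin{align}
\label{focus}
\int_{\gamma_q}\frac{N\,ds}{u^{k+1}}\le\frac{N(q)}{\lambda(q)}\int_{u_L}^1\frac{du}{u^{k+1}}=\frac{N(q)}{k\lambda(q)z(q)}\;,\qquad z\equiv\frac{u_L^k}{1-u_L^k}\;.
\end{align}
We set $u_L=z=0$ on $\Sigma\setminus\Sigma_L$.

\emph{Step 3: averaging.} The function $\tau$ is bounded outside any neighborhood of $\mathcal H$, so the sets $\{\tau=L\}$ approach $\mathcal H$ uniformly as $L\to\infty$. In particular,
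\begin{align}
e_L\equiv\frac{\max_{\{\tau=L\}}N^2}{\min_\Sigma N^2}\to0\;.
\end{align}
Take $L$ so large that $e_L<1$. For $q\in\Sigma_L$, the function $N^2$ drops by at least $(1-e_L)N(q)^2$ along $\gamma_q$. The Cauchy--Schwarz inequality then gives
\begin{align}
(1-e_L)^2N(q)^4\le\bigg(\int_{\gamma_q}2N|\nabla N|\,ds\bigg)^2\le4\int_{\gamma_q}N|\nabla N|^2u^{k+1}ds\int_{\gamma_q}\frac{N\,ds}{u^{k+1}}\;.
\end{align}
Inserting Eq.~(\ref{focus}), we obtain
\begin{align}
k(1-e_L)^2\,w(q)z(q)\le4\int_{\gamma_q}N|\nabla N|^2u^{k+1}ds\;,
\end{align}
which also holds trivially where $z=0$. We integrate over $\Sigma_L$. The segments are disjoint, so the integral of the right-hand side is at most $4\int_\Omega N|\nabla N|^2dV$. Equation~(\ref{energy}) then gives $k(1-e_L)^2\langle wz\rangle\le2\langle w\rangle$, and therefore
\begin{align}
\label{zbound}
\langle z\rangle\le z_L\equiv\frac{2}{k\beta(1-e_L)^2}\;.
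\end{align}

\emph{Step 4: the horizon area.} Fix a collar of $\mathcal H$ foliated by $g$-normal geodesic segments, and let $\Pi$ be the projection onto $\mathcal H$ along them. For large $L$, the set $\{\tau=L\}$ lies in the collar. It meets every segment, because $\tau$ is infinite at one end of the segment and less than $L$ at the other. Hence $q\mapsto\Pi(\gamma_q(L))$ maps $\Sigma_L$ onto $\mathcal H$. On $\{\tau=L\}$ the norm of $d\Pi$ is at most $1+o(1)$ as $L\to\infty$, so the area formula gives
\begin{align}
A_H\le[1+o(1)]\int_\Sigma u_L^{k+1}dA=[1+o(1)]\,A_\gamma\langle\Phi(z)\rangle\;,\qquad\Phi(z)\equiv\Big(\frac{z}{1+z}\Big)^{1+1/k}\;.
\end{align}
Since $z_L\ge2/k$, the inequality~(\ref{A1}) of App.~\ref{app} applies with $z_0=z_L$. Together with Eq.~(\ref{zbound}) and $\Phi'(z_L)>0$, it gives $\langle\Phi(z)\rangle\le\Phi(z_L)$. Letting $L\to\infty$, we find $A_H\le\Phi\big(\frac{2}{k\beta}\big)A_\gamma$, that is,
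\begin{align}
\label{areabound}
A_\gamma\ge\bigg(1+\frac{n-3}{2}\,\beta\bigg)^{\frac{n-2}{n-3}}A_H\;.
\end{align}

If $N$ and $H$ are constant on $\Sigma$, then $\beta=1$ and the constant is that of the Schwarzschild--Tangherlini solution. For $n=4$ we obtain
\begin{align}
A_\gamma\ge\frac94A_H\;,
\end{align}
which proves the first inequality of the Yang--L\"u conjecture~\cite{YangLu} for such surfaces. Constant lapse is part of the usual definition of a photon sphere without symmetry~\cite{Cederbaum}. On a connected photon surface, constancy of $H$ follows from the Codazzi equation whenever the mixed normal-tangential components of $T_{\mu\nu}$ vanish on it, and in particular when the surface lies in vacuum.

The vacuum C-metric suggests that some dependence on $\beta$ is unavoidable. In suitable units it reads
\begin{align}
ds^2=\frac{1}{(v+\alpha x)^2}\bigg(-f\,dt^2+\frac{dv^2}{f}+\frac{dx^2}{Q}+Q\,d\phi^2\bigg)\;,
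\end{align}
with $f=(v^2-\alpha^2)(1-v)$, $Q=(1-x^2)(1+\alpha x)$, $|x|\le1$ and $0<\alpha<1$. The black hole horizon is at $v=1$. There is a photon surface where $df/dv=0$~\cite{GW}, namely at $v_\gamma=(1+\sqrt{1+3\alpha^2})/3>2/3$, and the lapse is not constant on it. The area of a surface of constant $v$ is proportional to $(v^2-\alpha^2)^{-1}$, which gives
\begin{align}
\frac{A_\gamma}{A_H}=\frac32+\frac{1}{2v_\gamma}<\frac94\;.
\end{align}
This metric has a conical singularity and an acceleration horizon, so it does not decide the conjecture for smooth, asymptotically flat black holes.

\section{Discussion and conclusion}\label{conclusion}

For static, spherically symmetric, asymptotically flat black holes in $n\ge4$ dimensions, we have shown that the SEC confines every photon sphere to the interval
\begin{align}
\bigg(\frac{n-1}{2}\bigg)^{\frac{1}{n-3}}r_H\le r_\gamma\le[(n-1)M]^{\frac{1}{n-3}}\;.
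\end{align}
The upper bound, both bounds on the shadow radius, and the surface gravity bound~(\ref{kappabound}) require only the NEC. All of these inequalities are saturated by the Schwarzschild--Tangherlini solution. The hypotheses are pointwise and can usually be read off from the matter Lagrangian, so the bounds apply to hairy black holes that are not known in closed form.

The lower bound depends on the SEC in a discontinuous way. Among black holes obeying the DEC and $S\ge-\epsilon\rho$, the infimum of $r_\gamma/r_H$ is $(\frac{n-1}{2})^{1/(n-3)}$ for $\epsilon=0$, and it is $1$ for every $\epsilon>0$.

The results have some limitations. The examples~(\ref{example}) are specified by their energy-momentum tensor, and we make no claim about their stability. A particular theory that violates the SEC may still obey Eq.~(\ref{lowerbound}), since only the sign of the integral in Eq.~(\ref{criterion}) matters. Without spherical symmetry we have treated only the lower bound, only for non-extremal horizons, and we have established sharpness only for $\beta=1$.

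It remains to find the optimal dependence on $\beta$ in Eq.~(\ref{areabound}), and to decide whether the upper bounds also extend beyond spherical symmetry under the NEC. The proofs of Eqs.~(\ref{lowerbound}) and (\ref{areabound}) use only the sign of the Ricci tensor between the horizon and the photon sphere. They therefore apply unchanged with a negative cosmological constant, and in any metric theory of gravity whose solutions satisfy $R_{\mu\nu}X^\mu X^\nu\ge0$ for causal $X$ in that region.

\appendix
\section{Proof of the tangent line inequality for $\Phi$}\label{app}

Let $p=1+1/k$ and $\Phi(z)=[z/(1+z)]^p$. We show that for every $z_0\ge1/k$,
\begin{align}
\label{A1}
\Phi(z)\le\Lambda(z)\equiv\Phi(z_0)+\Phi'(z_0)(z-z_0)\qquad\text{for all }z\ge0\;.
\end{align}
For $z>0$, differentiation gives
\begin{align}
\Phi'(z)=\frac{p\,\Phi(z)}{z(1+z)}\;,\qquad\Phi''(z)=\frac{p\,\Phi(z)}{z^2(1+z)^2}\Big(\frac1k-2z\Big)\;.
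\end{align}
Thus $\Phi$ is concave on $[\frac{1}{2k},\infty)$. This interval contains $z_0$, so Eq.~(\ref{A1}) holds on it.

On $[0,\frac{1}{2k}]$ the function $\Phi$ is convex, so $\Lambda-\Phi$ is concave. It is non-negative at $z=\frac{1}{2k}$ by the previous paragraph. At $z=0$ it equals
\begin{align}
\Lambda(0)=\Phi(z_0)\Big(1-\frac{p}{1+z_0}\Big)\ge0\;,
\end{align}
because $1+z_0\ge p$. A concave function that is non-negative at both ends of an interval is non-negative throughout it, which proves Eq.~(\ref{A1}).

\end{document}
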